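\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{The Adjoint Rankin--Selberg Integral for $SU_{2,2}$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{Key words and phrases: Rankin--Selberg method, adjoint $L$-function, Weyl character formula.}}

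\begin{abstract}
Ma proved that a Rankin--Selberg integral for $SU_{2,2}$, formed with an Eisenstein series on $F_4$, is Eulerian and represents the adjoint $L$-factor at the unramified inert places. We give short proofs of both statements. The $L$-factor is obtained by summing one rational function over a Weyl group of order eight, so that no symmetric power or tensor product has to be decomposed.
\end{abstract}

\section{Introduction}

Ma \cite{Ma} adapted the integral of Bump and Ginzburg \cite{BG} for the adjoint $L$-function of $GL_4$ to the quasi-split group $SU_{2,2}$. Hundley \cite{H} had earlier treated $SU_{2,1}$ in a similar way. The main results of \cite{Ma} are the unfolding of the integral and its evaluation at an unramified inert place. We reprove them under the same hypotheses, including the quadratic twist, as Theorems~\ref{thm:global} and~\ref{thm:local}.

The main simplification is in recognizing the $L$-factor. In \cite[\S\S4.2--4.4]{Ma} it is expanded in characters of $SO_5$. That requires two symmetric algebra decompositions, two tensor product rules derived from Newell--Littlewood numbers, a passage from $Sp_4$ to $SO_5$, a formula for division by the spin character, and two fourfold resummations. We never expand the $L$-factor. Lemma~\ref{lem:sum} replaces all of these steps by a one-variable identity, the cancellation of one pole and a degree count. The device of determining an alternating polynomial from its degree is classical; compare Macdonald \cite{Mac}.

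Elsewhere we keep the plan of \cite{Ma}, which follows \cite{BG}. In particular, the unfolding of the open orbit, the use of a Whittaker integral on $SL_3\times SL_2$, and the statement of Proposition~\ref{prop:J} come from there. The proofs are shorter because only three double cosets need to be found, and because a change of simple roots turns the commutator calculations into linear algebra in the standard representation of $Spin_7$. No result of \cite{Ma} or \cite{BG} is assumed. Besides the structure theory of reductive groups, we use standard convergence facts \cite{MW}, the Schr\"odinger model, and the formulas of Casselman--Shalika and Weyl.

\section{The Groups}

Let $K$ be a number field with adele ring $\A$, and write $[H]=H(K)\backslash H(\A)$. Fix a nonsquare $\rho\in K^\times$, and let $\eta$ be the quadratic character of $E=K(\sqrt\rho)$.

The split group $F_4$ has roots $\pm e_i$, $\pm e_i\pm e_j$, $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$, and simple roots
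\[
\alpha_1=e_2-e_3,\qquad \alpha_2=e_3-e_4,\qquad \alpha_3=e_4,\qquad \alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
\]
Fix a Chevalley basis $X_\alpha$, with root subgroups $U_\alpha=\{x_\alpha(r)\}$. We write the adjoint action as $gX$, and the $\alpha$-coordinate of a vector $Z$ as $Z_\alpha$. For signs $a,b,c$, let $X_{abc}$ be the basis vector of the root $\frac12(e_1+ae_2+be_3+ce_4)$.

The roots with positive $e_1$-coordinate give the unipotent radical $V$ of a maximal parabolic subgroup. The roots orthogonal to $e_1$ give the derived group $Spin_7$ of its Levi factor. We have $\Lie V=\fw\oplus\fz$, where $\fw$ is spanned by the $X_{abc}$. The center $\fz$ is spanned by $X_{e_1}$ and the $X_{e_1\pm e_j}$, and is the standard representation of $Spin_7$. Choose the signs of the basis so that
\begin{equation}\label{eq:sym2}
x_{e_4}(k)\,(rX_{e_1-e_4}+vX_{e_1}+wX_{e_1+e_4})
=rX_{e_1-e_4}+(v+kr)X_{e_1}+(w-2kv-k^2r)X_{e_1+e_4}.
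\end{equation}
The invariant quadratic form on $\fz$ is then the sum of $v^2+rw$ and two hyperbolic planes. Pairing with the anisotropic vector $v_\rho=X_{e_1-e_4}+\rho X_{e_1+e_4}$ gives the functional
\[
\ell(Z)=\rho Z_{e_1-e_4}+Z_{e_1+e_4}.
\]
The form on $\ker\ell$ is the sum of $v^2-\rho r^2$ and two hyperbolic planes. So the stabilizer of $\ell$ in $Spin_7$ is $G=Spin(\ker\ell)\cong SU_{2,2}$.

The coroots of $e_2\pm e_3$ generate a maximal split torus $T_d$ of $G$. The positive relative roots are $e_2\pm e_3$, with multiplicity one, and $e_2,e_3$, with multiplicity two. Let $B=TN_B$ be the corresponding Borel subgroup. For a suitable sign of $X_{e_3+e_4}$, the relative root group of $e_3$ is the product of $U_{e_3}$ and the group of elements
\[
x_\rho(r)=x_{e_3-e_4}(r)\,x_{e_3+e_4}(\rho r).
\]
The two maximal parabolic subgroups containing $B$ have unipotent radicals $N_1$, with roots $e_2$, $e_2\pm e_3$, and $N_2$, with roots $e_3$, $e_2$, $e_2+e_3$. The first is the stabilizer $L_1N_1$ of the line through $X_{e_1+e_2}$. Its Levi factor $L_1\cong\{A\in GL_2(E):\det A\in K^\times\}$ acts on this line by the character $e_2=\det A$. Likewise $T$ acts on $X_{e_1+e_3}$ by a character $e_3$. Put $N_0=U_{e_3}N_1$, so that $N_B=N_0\rtimes\{x_\rho(r)\}$.

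Let $\varpi=(2,1,1,0)$ be the second fundamental weight. Its Weyl orbit consists of its $96$ signed permutations. For $\nu$ in this orbit, let $P_\nu$ be the parabolic subgroup with roots $\{\alpha:(\alpha,\nu)\ge0\}$, and put $G_\nu=G\cap P_\nu$ and $V_\nu=V\cap P_\nu$. The group $P=P_\varpi$ has modular character $\delta_P=|\varpi|^5$. Choose Weyl elements $\gamma_\nu$ with $\gamma_\nu\nu=\varpi$, so that $P_\nu=\gamma_\nu^{-1}P\gamma_\nu$. Finally put
\[
\lambda=(-2,1,0,1),\qquad \gamma_0=\gamma_\lambda .
\]
Then $\Lie V_\lambda=\langle X_{+\pm+}\rangle$. The other thirteen roots of $V$ give a subgroup $V_0$ complementary to $V_\lambda$.

These are the groups $N_0$ and $V_0$ of \cite{Ma}, where $e_1-e_4$, $e_1+e_4$ and the roots of $V_\lambda$ are labelled $1222$, $1242$, $1121$, $1231$. The element $w[23123432312342]$ used there sends $\lambda$ to $\varpi$, so it may be taken as $\gamma_0$.

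\begin{lemma}\label{lem:cosets}
Let $\gamma\in F_4(K)$, and suppose that $\ell$ vanishes on $\fz\cap\Lie(\gamma^{-1}P\gamma)$. Then $\gamma$ belongs to $P(K)\gamma_\nu G(K)V(K)$ for $\nu=(-1,2,1,0)$, $(-2,1,1,0)$ or $\lambda$. In the first two cases $N_2$ is a normal subgroup of $G_\nu$. In the third, $G_\lambda=GL_2\ltimes N_1$, where $GL_2$ is generated by $T_d$ and $U_{\pm e_3}$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition we may take $\gamma=\gamma_\nu h$ with $h\in Spin_7(K)$ and $\nu_2\ge\nu_3\ge\nu_4\ge0$. The hypothesis says that $hv_\rho$ is orthogonal to $\fz_\nu=\fz\cap\Lie P_\nu$. If $\nu_1\ge0$, then $\fz_\nu$ contains $X_{e_1}$ and every $X_{e_1+e_j}$, which would make $hv_\rho$ isotropic. Hence $\nu=(-1,2,1,0)$ or $(-2,1,1,0)$.

Let $\Pi=\langle X_{e_1+e_2},X_{e_1+e_3}\rangle$. In the first case $P_\nu\cap Spin_7$ is the stabilizer of the flag $\langle X_{e_1+e_2}\rangle\subset\Pi$, and $h^{-1}\Pi\subset\ker\ell$ because $\fz_\nu=\Pi$. In the second case it is the stabilizer of $\Pi$. By Witt's theorem, $O(\ker\ell)(K)$ is transitive on each of three sets: the complete isotropic flags in $\ker\ell$, the isotropic planes in $\ker\ell$, and the isotropic planes of $\fz$ not in $\ker\ell$. They are represented by the above flag, by $\Pi$, and by $\Pi'=\langle X_{e_1+e_2},X_{e_1+e_4}\rangle$. Each representative is fixed by the reflection in $X_{e_1}$, and by the map that scales $X_{e_1\pm e_2}$ by $a^{\pm1}$, whose spinor norm is $a$. So $G(K)$ is also transitive on the three sets. Exchanging $e_3$ and $e_4$ carries $\Pi$ to $\Pi'$ and $(-2,1,1,0)$ to $\lambda$. This proves the first assertion.

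In the first two cases $G_\nu$ is $B$ or the parabolic subgroup with radical $N_2$. The stabilizer $G_\lambda$ of $\Pi'$ preserves $\Pi'\cap\ker\ell=\langle X_{e_1+e_2}\rangle$, so it lies in $L_1N_1$. It contains $N_1$. An element of $L_1$ that preserves $\Pi'$ scales $X_{e_1+e_4}$. Since it fixes $\ell$ and $v_\rho$, it fixes both $X_{e_1\pm e_4}$. The subgroup of $Spin_7$ fixing these two vectors is $Spin_5$, and $L_1\cap Spin_5$ is the stated $GL_2$.
\end{proof}

\section{The Global Integral}

Give $\fw$ the symplectic form $\langle X,X'\rangle=\ell([X,X'])$. The only basis vector not orthogonal to $X_{-,b,c}$ is $X_{+,-b,c}$. Thus the spans $\fw_\pm$ of the $X_{\pm,b,c}$ form a polarization. The map $\exp(X+Z)\mapsto(X,\ell(Z))$ is a homomorphism from $V$ to the Heisenberg group of $\fw$, and the metaplectic cover splits over $G$. A nontrivial character $\psi$ of $K\backslash\A$ therefore gives a Weil representation $\omega$ of $V(\A)G(\A)$ on $\mathcal S(\fw_-(\A))$. Its standard formulas, valid locally as well, are
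\begin{align}
\omega(\exp Y\exp Z\exp\xi')\phi(\xi)&=\psi(\langle\xi,Y\rangle+\ell(Z))\,\phi(\xi+\xi')
&&(Y\in\fw_+,\ Z\in\fz,\ \xi'\in\fw_-),\label{eq:heis}\\
\omega(g)\phi(\xi)&=\eta(e_2(g))\,|e_2(g)|\,\phi(g^{-1}\xi)&&(g\in L_1),\label{eq:levi}\\
\omega(n)\phi(\xi)&=\psi(\tfrac12\langle\xi,n^{-1}\xi\rangle)\,\phi(\xi)&&(n\in N_1);\label{eq:siegel}
\end{align}
see \cite[\S1]{HKS} for the splitting and \eqref{eq:levi}.

Let $\xi\in\langle X_{-+\pm}\rangle$. The relative root group of $e_3$ fixes $\xi$. Those of $e_2$ and $e_2+e_3$ move it by vectors in $\langle X_{++\pm}\rangle$, which are orthogonal to $\xi$. So \eqref{eq:levi} and \eqref{eq:siegel} give
\begin{equation}\label{eq:NB}
\omega(x_{\alpha_1}(r)n)\phi(\xi)=\psi\bigl(\tfrac r2\langle[X_{\alpha_1},\xi],\xi\rangle\bigr)\,\phi(\xi)
\qquad(n\in N_2,\ \xi\in\langle X_{-+\pm}\rangle).
\end{equation}
Put $\xi_0=X_{-+-}$, the vector written $(0,0,0,1)$ in \cite{Ma}. For $\xi=\xi_0$ the factor in \eqref{eq:NB} is $\psi(\pm\rho r)$, and we choose the sign of $X_{\alpha_1}$ to make it $\psi(\rho r)$. Let $\psi_N$ be the character of $[N_B]$ that is trivial on $U_{e_3}$ and equals $\psi(\rho r)$ on both $x_{\alpha_1}(r)$ and $x_\rho(r)$.

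Let $\varphi$ be a cusp form on $U_{2,2}(\A)$, let $\phi\in\mathcal S(\fw_-(\A))$, and let $f_s$ be a smooth section of the unnormalized induced representation $\mathrm{Ind}_{P(\A)}^{F_4(\A)}\delta_P^s$. Set
\begin{gather*}
W_\varphi(g)=\int_{[N_B]}\varphi(ng)\psi_N(n)\,dn,\qquad
\theta_\phi(g)=\sum_{\xi\in\fw_-(K)}\omega(g)\phi(\xi),\\
E_P(g,f_s)=\sum_{\gamma\in P(K)\backslash F_4(K)}f_s(\gamma g),
\end{gather*}
the last series being continued meromorphically in $s$. Ma's integral is
\[
I(\varphi,\phi,f_s)=\int_{[G]}\int_{[V]}\varphi(g)E_P(ug,f_s)\theta_\phi(ug)\,du\,dg .
\]

\subsection{The Unfolding}

Globally and locally, we write $f(g)=f_s(\gamma_0g)$. This function transforms on the left under $P_\lambda$ by $|\lambda|^{5s}$. For $\re s$ large, put
\[
\FF(g)=\int_{V_0}f(ug)\,\omega(ug)\phi(\xi_0)\,du .
\]

\begin{lemma}\label{lem:shift}
Over $\A$ or a local field,
$\displaystyle \FF(x_\rho(r)g)=\int_{V_0}f(x_{e_3-e_4}(r)ug)\,\omega(ug)\phi(\xi_0)\,du$.
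\end{lemma}

\begin{proof}
By \eqref{eq:heis}, the integrand defining $\FF$ is a function on $V_\lambda\backslash V$. The two factors of $x_\rho(r)$ commute; the first normalizes $V_0$ and the second normalizes $V_\lambda$. So we may substitute $x_\rho(r)ux_\rho(r)^{-1}$ for $u$. Now use \eqref{eq:NB} and $U_{e_3+e_4}\subset P_\lambda$.
\end{proof}

The root $e_3-e_4$ and the roots of $V_0$ are exactly the positive roots $\alpha$ with $(\alpha,\lambda)<0$. Their sum is
\begin{equation}\label{eq:Sigma}
\Sigma=10e_1-e_2+e_3-2e_4 .
\end{equation}

\begin{theorem}\label{thm:global}
Away from the poles of $E_P(g,f_s)$, the integral $I(\varphi,\phi,f_s)$ converges absolutely. For $\re s$ large,
\begin{equation}\label{eq:unfolded}
I(\varphi,\phi,f_s)=\int_{N_0(\A)\backslash G(\A)}\int_{V_0(\A)}W_\varphi(g)f_s(\gamma_0ug)\,\omega(ug)\phi(\xi_0)\,du\,dg,
\end{equation}
and the right side converges absolutely. In particular it is an Euler product when $W_\varphi$, $f_s$ and $\phi$ are factorizable.
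\end{theorem}

\begin{proof}
The quotient $[V]$ is compact, $\varphi$ decreases rapidly on $[G]$, and $E_P$ and $\theta_\phi$ have moderate growth. This gives the first assertion. For $\re s$ large, the two series still have moderate growth after their terms are replaced by absolute values, so both may be unfolded.

Split the Eisenstein series according to $P(K)\backslash F_4(K)/G(K)V(K)$. The center of $V$ acts on $\theta_\phi$ by $\psi\circ\ell$, so only the double cosets of Lemma~\ref{lem:cosets} can contribute. For these, by \eqref{eq:heis}, integration over $[V_\nu]$ restricts the theta series to the subspace $\Xi_\nu\subset\fw_-$ orthogonal to $\fw\cap\Lie P_\nu$:
\[
\begin{array}{c|ccc}
\nu&(-1,2,1,0)&(-2,1,1,0)&\lambda\\ \hline
\fw\cap\Lie P_\nu&\fw_+&\langle X_{++\pm}\rangle&\langle X_{+\pm+}\rangle\\
\Xi_\nu&0&\langle X_{-+\pm}\rangle&\langle X_{-\pm-}\rangle
\end{array}
\]
The contribution of $\gamma_\nu$ is thus
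\[
\int_{G_\nu(K)\backslash G(\A)}\varphi(g)\sum_{\xi\in\Xi_\nu(K)}\int_{V_\nu(\A)\backslash V(\A)}f_s(\gamma_\nu ug)\,\omega(ug)\phi(\xi)\,du\,dg .
\]
In the first two cases, conjugating $u$ and using \eqref{eq:NB} shows that the inner integrals are left $N_2(\A)$-invariant in $g$. These contributions vanish by cuspidality. So does the term $\nu=\lambda$, $\xi=0$, which is $N_1(\A)$-invariant.

The group $GL_2(K)$ is transitive on the nonzero vectors of $\Xi_\lambda(K)$. The stabilizer of $\xi_0$ is $S(K)U_{e_3}(K)$, where $S$ is the image of the coroot of $e_2+e_3$. By \eqref{eq:NB}, $\FF(ng)=\psi_N(n)\FF(g)$ for $n\in N_0(\A)$. Therefore
\[
I(\varphi,\phi,f_s)=\int_{S(K)N_0(\A)\backslash G(\A)}\Bigl(\int_{[N_0]}\varphi(ng)\psi_N(n)\,dn\Bigr)\FF(g)\,dg .
\]
Expand the inner integral in a Fourier series along $x_\rho(r)$. The constant term vanishes by cuspidality along $N_2$. The torus $S(K)$ centralizes $U_{\alpha_1}$ and permutes the other characters simply transitively. Hence the inner integral is $\sum_{t\in S(K)}W_\varphi(tg)$. This gives \eqref{eq:unfolded}, once its absolute convergence is known.

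To check convergence, put $\sigma=\re s$ and write $g=x_\rho(r)tk$, with $t\in T(\A)$ and $k$ in a maximal compact subgroup. By \eqref{eq:heis} and \eqref{eq:levi}, $|\omega(utk)\phi(\xi_0)|\ll|e_2(t)|$. After the substitution of Lemma~\ref{lem:shift}, the integral of $|f|$ over $r$ and $u$ is a standard intertwining integral. For large $\sigma$ it converges and is $\ll|\lambda(t')|^{5\sigma}|\Sigma(t')|$, where $t'$ is the torus part of the Iwasawa decomposition of $t$ in $Spin_7(\A)$. Here $e_1(t')=1$, $|e_j(t')|=|e_j(t)|$ for $j=2,3$, and
\[
|e_4(t')|^{-1}\asymp\|t^{-1}X_{e_1+e_4}\|\gg|\ell(t^{-1}X_{e_1+e_4})|=1 .
\]
Since $\delta_B=|e_2|^4|e_3|^2$, we are left with
\[
\int_{T(\A)}\sup_k|W_\varphi(tk)|\;|\alpha_1(t)|^{5\sigma-4}|e_3(t)|^{5\sigma-5}\,dt .
\]
The simple roots of $G$ map $t$ to $(\alpha_1(t),\beta(t))\in\A^\times\times\A_E^\times$, with $|\beta(t)|_E=|e_3(t)|^2$. By the usual gauge estimate (integration by parts, the derivatives of $\varphi$ being bounded), $|W_\varphi(tk)|$ is majorized by a Schwartz--Bruhat function of this pair. So the last integral converges for large $\sigma$, by comparison with two Tate integrals.
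\end{proof}

\section{The Unramified Computations}

From now on $K$ is a nonarchimedean local field with integers $\OO$, uniformizer $p$ and residue cardinality $q$. Assume that $2$ and $\rho$ are units, that $\rho$ is not a square, and that $\psi$ has conductor $\OO$. Give $\OO$ and $G(\OO)$ volume one. Put
\[
\zeta(s)=(1-q^{-s})^{-1},\qquad x=q^{2-5s}.
\]
Let $f_s$ be the spherical section with $f_s(1)=1$. Let $\phi$ be the characteristic function of $\fw_-(\OO)$, which is fixed by $G(\OO)$. Let $\pi$ be an irreducible unramified generic representation of $U_{2,2}(K)$, and let $W$ be its spherical Whittaker function with $W(1)=1$. Like $W_\varphi$, it transforms under $N_B$ by $\psi_N^{-1}$. The local factor of \eqref{eq:unfolded} is
\[
I_{loc}(W,\phi,f_s)=\int_{N_0\backslash G}W(g)\FF(g)\,dg .
\]

Represent the Satake class of $\pi$ by $t_\pi=\diag(\mu_1,\mu_2,\mu_2^{-1},\mu_1^{-1})\rtimes Fr$, and put $y=\mu_1^2$, $z=\mu_2^2$. The Weyl group of type $B_2$ is generated by $y\leftrightarrow z$ and $z\mapsto z^{-1}$. Let $\Alt$ denote the alternating sum over its eight elements. In a product, a factor with an exponent $\pm$ stands for the product over all choices of sign. The character of $SO_5(\mathbb C)$ of highest weight $(m+n,m)$ is
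\[
\chi_{m,n}=\frac{\Alt(y^{m+n+3/2}z^{m+1/2})}{\Delta},\qquad
\Delta=\Alt(y^{3/2}z^{1/2})=y^{3/2}(z^{1/2}-z^{-1/2})(1-y^{-1})(1-y^{-1}z^{\pm}).
\]
Let $t_{m,n}\in T_d$ be the value at $p$ of the cocharacter $(2m+n)e_2+ne_3$. As a unitary matrix it is $\diag(p^{m+n},p^m,p^{-m},p^{-m-n})$. The Casselman--Shalika formula \cite[Theorem 5.4]{CS} (see also \cite{T}) says that $W(t_{m,n})=0$ unless $m,n\ge0$, and that then
\begin{equation}\label{eq:CS}
W(t_{m,n})=\delta_B^{1/2}(t_{m,n})\,\chi_{m,n}.
\end{equation}

We also need that formula for the Jacquet integrals of $SL_2$ and $SL_3$, with simple roots $\beta_i$. Let $f^0$ be spherical and left invariant under the lower unipotent subgroup, with $f^0(1)=1$ and $f^0(\beta_i^\vee(p^{-1})g)=q^{-1}x_if^0(g)$, where $|x_i|<1$. Integrate it over the upper unipotent subgroup against $\psi(\sum_ic_iu_{\beta_i})$, where $c_1$ has valuation $k$ and, for $SL_3$, $c_2$ is a unit. The results are, respectively,
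\begin{equation}\label{eq:jacquet}
(1-x_1/q)\,h_k(1,x_1),\qquad (1-x_1/q)(1-x_2/q)(1-x_1x_2/q)\,h_k(1,x_1,x_1x_2).
\end{equation}
Here $h_k$ is the complete symmetric polynomial of degree $k$, and $h_k=0$ for $k<0$.

\subsection{Computation of the Zeta Integral}

Throughout, $\re s$ is large. Applying $(e_1,e_2,e_3,e_4)\mapsto(e_2,e_3,e_4,-e_1)$ to the $\alpha_i$ gives a second set of simple roots,
\[
\beta_1=e_3-e_4,\qquad\beta_2=e_1+e_4,\qquad\beta_3=-e_1,\qquad\beta_4=\tfrac12(e_1+e_2-e_3-e_4).
\]
Let $N'$ be its maximal unipotent subgroup. The roots $\alpha$ of $N'$ with $(\alpha,\lambda)<0$ are
\begin{equation}\label{eq:six}
\beta_1,\qquad\beta_2,\qquad\beta_1+\beta_2=e_1+e_3,\qquad\beta_4,\qquad e_1+e_2,\qquad\beta_4+e_3 .
\end{equation}
They give a subgroup $U$ complementary to $N'\cap P_\lambda$. For $m,n\in\mathbb Z$, define a character of $N'$ by
\[
\psi_{m,n}(u)=\psi(-\rho p^nu_{\beta_1}+u_{\beta_2}+\epsilon p^mu_{\beta_4}),\qquad
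\epsilon=\langle\xi_0,X_{\beta_4}\rangle=\pm2\rho\in\OO^\times .
\]
It is trivial on $N'\cap P_\lambda$. Hence the function
\[
F_{m,n}(g)=\int_Uf(ug)\psi_{m,n}(u)\,du=\int_{(N'\cap P_\lambda)\backslash N'}f(ug)\psi_{m,n}(u)\,du
\]
satisfies
\begin{equation}\label{eq:equiv}
F_{m,n}(ugk)=\psi_{m,n}(u)^{-1}F_{m,n}(g)\qquad(u\in N',\ k\in F_4(\OO)).
\end{equation}
Let $\fz^+=\fz\cap\Lie U$, which is spanned by the three vectors $X_{e_1+e_j}$, and set
\[
J_{m,n}=\int_{\fz/\fz^+}F_{m,n}(\exp Z)\,\psi(\ell(Z))\,dZ .
\]

\begin{proposition}\label{prop:torus}
$\displaystyle I_{loc}(W,\phi,f_s)=\sum_{m,n\ge0}(-x)^{2m+n}J_{m,n}\,\chi_{m,n}$.
\end{proposition}

\begin{proof}
Since $E/K$ is unramified, the $t_{m,n}$ represent $T(K)/T(\OO)$. By the Iwasawa decomposition, Lemma~\ref{lem:shift} and \eqref{eq:CS}, $I_{loc}$ is the sum over $t=t_{m,n}$, with $m,n\ge0$, of
\[
\chi_{m,n}\,\delta_B^{-1/2}(t)\int_K\int_{V_0}f(x_{\beta_1}(r)ut)\,\omega(ut)\phi(\xi_0)\,\psi(-\rho r)\,du\,dr .
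\]
Put $a=p^{2m+n}$, so that $\delta_B^{-1/2}(t)=|a^{-2}p^{-n}|$. Move $t$ to the left. By \eqref{eq:Sigma} the Jacobian is $|a^{-1}p^n|$. The function $f$ contributes $|a|^{5s}$, and \eqref{eq:levi} contributes $\eta(a)|a|$. These four factors multiply to $\eta(a)|a|^{5s-2}=(-x)^{2m+n}$. The remaining integral is
\[
\int_K\int_{V_0}f(x_{\beta_1}(r)u)\,\omega(u)\phi(p^m\xi_0)\,\psi(-\rho p^nr)\,du\,dr .
\]
It is majorized by an intertwining integral independent of $m$ and $n$, so everything converges absolutely. Write $u=\exp Y\exp Z\exp\xi'$ with $Y\in\langle X_{\beta_4},X_{\beta_4+e_3}\rangle$, and apply \eqref{eq:heis}. As $m\ge0$, the variable $\xi'$ is confined to $\fw_-(\OO)$, and drops out because $f$ is spherical. The integration over $r$, $Y$ and $\fz^+$ is now the one that defines $F_{m,n}$, and we obtain $J_{m,n}$.
\end{proof}

The next integral is of Bessel type; compare \cite{BFF}. We remove two variables by right translation, as in \cite[Proposition 4.1]{Ma}, and then complete a square.

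\begin{proposition}\label{prop:J}
For $m,n\ge0$ we have $J_{m,n}=F_{m,n}(1)-x^3F_{m-1,n-1}(1)$.
\end{proposition}

\begin{proof}
Abbreviate $F_{m,n}(\exp Z)$ to $F(Z)$. The roots $e_2+e_4$, $e_3+e_4$ and $e_4$ are nonsimple roots of $N'$. If $\alpha$ is one of them, \eqref{eq:equiv} gives
\[
F(x_\alpha(k)Z)=F(Z)\quad(k\in\OO),\qquad
F(Z+Z')=\psi(-\ell(Z'))F(Z)\quad(Z'\in\fz^++\fz(\OO)).
\]
For $j=2,3$ we have
\[
x_{e_j+e_4}(k)Z=Z\pm kZ_{e_1-e_j}X_{e_1+e_4}\pm kZ_{e_1-e_4}X_{e_1+e_j},
\]
so $F(Z)=\psi(\pm kZ_{e_1-e_j})F(Z)$. Thus $Z_{e_1-e_2}$ and $Z_{e_1-e_3}$ are confined to $\OO$ and drop out:
\[
J_{m,n}=\int_{K^2}\Phi(r,v)\psi(\rho r)\,dv\,dr,\qquad\Phi(r,v)=F(rX_{e_1-e_4}+vX_{e_1}).
\]
Taking $\alpha=e_4$ and using \eqref{eq:sym2}, we find
\begin{equation}\label{eq:square}
\Phi(r,v+kr)=\psi(-2kv-k^2r)\,\Phi(r,v)\qquad(k\in\OO).
\end{equation}
When also $kr\in\OO$, this reads $\Phi(r,v)=\psi(-2kv)\Phi(r,v)$. So $\Phi(r,v)=0$ unless $v\in\OO+r\OO$. The region $|r|\le1$ therefore contributes $F_{m,n}(1)$.

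For $|r|>1$, put $v=kr$ with $k\in\OO$. By \eqref{eq:square}, this region contributes
\[
\int_\OO\int_{|r|>1}|r|\,\Phi(r,0)\,\psi((\rho-k^2)r)\,dr\,dk .
\]
The root $e_4-e_1$ is a nonsimple root of $N'$. So the Iwasawa decomposition in $SL_2$ gives $\Phi(r,0)=F_{m,n}((e_1-e_4)^\vee(r))$, which depends only on $|r|$. Moreover $\rho-k^2$ is a unit, because $\rho$ is not a square modulo $p$. The integral of the character over $|r|=q^j$ is thus $-1$ for $j=1$ and $0$ for $j>1$. The contribution is $-qF_{m,n}(t)$, where $t=(e_4-e_1)^\vee(p)$.

Finally, $\lambda(t)=p^3$, $\beta_2(t)=1$, and the other five roots in \eqref{eq:six} take the value $p^{-1}$ at $t$. Moving $t$ to the left gives
$qF_{m,n}(t)=q^{1-15s+5}F_{m-1,n-1}(1)=x^3F_{m-1,n-1}(1)$.
\end{proof}

\begin{lemma}\label{lem:F}
For all $m,n\in\mathbb Z$ we have $F_{m,n}(1)=C\,a_{m,n}$, where
\[
a_{m,n}=h_m(1,x^2)\,h_n(1,x,x^2),\qquad C^{-1}=\zeta(5s)\zeta(5s-1)\zeta(10s-2)\zeta(10s-3).
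\]
\end{lemma}

\begin{proof}
Let $M$ be the Levi subgroup with simple roots $\beta_1,\beta_2,\beta_4$. Its derived group is $SL_3\times SL_2$. Write $N'=N''N_M$, where $N_M=N'\cap M$ and $N''$ is the radical of the parabolic subgroup $MN'$. The first four roots in \eqref{eq:six} are those of $N_M$, and the last two are those of $U\cap N''$. Hence
\[
F_{m,n}(1)=\int_{N_M}f^0(u)\psi_{m,n}(u)\,du,\qquad
f^0(g)=\int_{(N''\cap P_\lambda)\backslash N''}f(ug)\,du .
\]
The unipotent subgroup of $M$ opposite to $N_M$ lies in $P_\lambda$ and normalizes $N''$, so $f^0$ is left invariant under it. The torus acts on $f^0$ with exponent $5s\lambda+(e_1+e_2)+(\beta_4+e_3)$. The pairings of this exponent with $-\beta_1^\vee$, $-\beta_2^\vee$, $-\beta_4^\vee$ are $5s-1$, $5s-1$, $10s-3$. So \eqref{eq:jacquet} applies with parameters $x,x$ for $SL_3$ and $x^2$ for $SL_2$, and
\[
F_{m,n}(1)=\frac{f^0(1)\,a_{m,n}}{\zeta(5s-1)^2\zeta(10s-3)^2}.
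\]
The two root groups in $U\cap N''$ lie in the $Sp_4$ with long roots $\pm(e_1+e_2)$, $\pm\beta_1$. This group meets $P_\lambda$ in a Siegel parabolic subgroup, and $U\cap N''$ consists of the symmetric matrices $\left(\begin{smallmatrix}w&v\\v&0\end{smallmatrix}\right)$ in the opposite radical. There $f$ takes the value $\max(1,|w|,|v|^2)^{-5s}$. Integrating first in $w$ and then in $v$ gives
\[
f^0(1)=\frac{\zeta(5s-1)}{\zeta(5s)}\cdot\frac{\zeta(10s-3)}{\zeta(10s-2)}.\qedhere
\]
\end{proof}

\subsection{The Local Adjoint $L$-function}

As in \cite{Ma}, let $\Ad$ be the representation of ${}^LU_{2,2}$ on $\mathfrak{sl}_4(\mathbb C)$ in which $GL_4(\mathbb C)$ acts by conjugation and $Fr$ acts by $X\mapsto J\,{}^tXJ^{-1}$. Here $J$ is antidiagonal with entries $1,-1,1,-1$. Thus $Fr$ acts by $-1$ on $\mathfrak{sp}_4$, whose weights are $1,1,\mu_1^{\pm2},\mu_2^{\pm2},\mu_1^{\pm1}\mu_2^{\pm1}$. It acts by $+1$ on the complement, whose weights are $1,\mu_1^{\pm1}\mu_2^{\pm1}$. Hence
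\begin{equation}\label{eq:L}
\begin{gathered}
L(5s-2,\pi,\Ad)=\frac1{\det(1-x\Ad(t_\pi))}=\frac1{(1+x)(1-x^2)D},\\
D=(1+xy^\pm)(1+xz^\pm)(1-x^2y^\pm z^\pm).
\end{gathered}
\end{equation}

\subsection{Comparison}

\begin{lemma}\label{lem:sum}
For $|x|$ small,
\[
\sum_{m,n\ge0}(-x)^{2m+n}(a_{m,n}-x^3a_{m-1,n-1})\,\chi_{m,n}=\frac{(1-x)(1+x^2)(1-x^3)}{D}.
\]
\end{lemma}

\begin{proof}
We may treat $x,y,z$ as indeterminates. By the generating function of the $h_k$, the left side is $\Alt(R)/\Delta$, where
\[
R(y,z)=\frac{y^{3/2}z^{1/2}\,(1+x^6y^2z)}{(1+xy)(1+x^2y)(1+x^3y)(1-x^2yz)(1-x^4yz)} .
\]
We show that $D\Alt(R)=c\Delta$ with $c$ depending only on $x$, and then find $c$. Clearing denominators verifies the identity
\[
\frac{z^{1/2}(1+abz)}{(1-az)(1-bz)}-\frac{z^{-1/2}(1+ab/z)}{(1-a/z)(1-b/z)}
=\frac{(z^{1/2}-z^{-1/2})(1+a)(1+b)(1-ab)}{(1-az^\pm)(1-bz^\pm)} .
\]
With $a=x^2y$ and $b=x^4y$, it shows that $\Alt(R)$ is a signed sum of four Weyl translates of
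\begin{equation}\label{eq:R1}
R(y,z)-R(y,z^{-1})=\frac{y^{3/2}(z^{1/2}-z^{-1/2})(1-x^3y)(1+x^4y)}{(1+xy)(1-x^2yz^\pm)(1-x^4yz^\pm)} .
\end{equation}

\emph{Poles.} By \eqref{eq:R1}, the only possible poles of $D\Alt(R)$ with $y,z\ne0$ are simple ones, along the curve $x^4yz=1$ and its Weyl translates. Of the eight terms of $\Alt(R)$, only $R(y,z)$ and $-R(z,y)$ are singular along this curve. On it we have $1+x^6y^2z=1+x^2y$ and $1+x^3y=(1+xz)/(xz)$, so
\[
(1-x^4yz)R(y,z)=\frac{x\,(yz)^{3/2}}{(1-x^2yz)(1+xy)(1+xz)} .
\]
This is symmetric in $y$ and $z$, so the two poles cancel. By antisymmetry there are no poles along the translates either. Thus $D\Alt(R)$ is $(yz)^{1/2}$ times a Laurent polynomial in $y,z$.

\emph{Degree.} The function \eqref{eq:R1} vanishes to order $3/2$ when either $y$ or $z$ tends to $0$ or $\infty$. Since $D$ has degree $3$ in each of $y^{\pm1}$ and $z^{\pm1}$, every exponent in $D\Alt(R)$ belongs to $\{\pm\frac12,\pm\frac32\}$. An alternating polynomial contains no monomial $y^iz^j$ with $|i|=|j|$. Hence $D\Alt(R)=c\Alt(y^{3/2}z^{1/2})=c\Delta$.

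\emph{The constant.} Let $y\to-1/x$. Then $D$ vanishes, and of the four translates only \eqref{eq:R1} itself has a pole. Therefore
\[
c=\left.\frac{(1-x^3y)(1+x^4y)(1+xy^{-1})(1+xz^\pm)(1-x^2y^{-1}z^\pm)}{(1-y^{-1})(1-y^{-1}z^\pm)(1-x^4yz^\pm)}\right|_{y=-1/x}
=(1+x^2)(1-x^3)(1-x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:local}
For the unramified data above and $\re s$ large,
\[
I_{loc}(W,\phi,f_s)=\frac{L(5s-2,\pi,\Ad)}{\zeta(5s)\zeta(5s-1)\zeta(10s-2)\zeta(10s-3)\zeta(10s-4)\zeta(15s-6)\zeta(20s-8)} .
\]
More generally, let $\kappa$ be an unramified character of $K^\times$, for example $\eta$. If $f'_s$ is the normalized spherical section induced from $(\kappa\circ\varpi)\delta_P^s$, then $I_{loc}(W,\phi,f_s')$ equals
\[
\frac{L(5s-2,\pi,\Ad\otimes\kappa)}{L(5s,\kappa)L(5s-1,\kappa)L(10s-2,\kappa^2)L(10s-3,\kappa^2)\prod_{j=2}^4L(j(5s-2),\kappa^j)} .
\]
\end{theorem}

\begin{proof}
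Propositions~\ref{prop:torus} and~\ref{prop:J}, Lemmas~\ref{lem:F} and~\ref{lem:sum}, and \eqref{eq:L} give
\[
I_{loc}(W,\phi,f_s)=C\,\frac{(1-x)(1+x^2)(1-x^3)}{D}=C\,(1-x^2)(1-x^3)(1-x^4)\,L(5s-2,\pi,\Ad).
\]
This is the first formula, since $1-x^j=\zeta(j(5s-2))^{-1}$. For the second, write $\kappa=|\cdot|^{5s_0}$ with $s_0\in\mathbb C$. Then $f'_s=f_{s+s_0}$, and we apply the first formula at $s+s_0$.
\end{proof}

\section*{AI Disclosure}
This paper was written by Claude. Its computations were done without computer algebra.

\end{document}
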